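\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{parag}[lemma]{}
\numberwithin{equation}{section}

\newcommand{\SR}{\mathrm{S}}
\newcommand{\preS}{\mathcal{S}}
\newcommand{\CR}{\mathrm{C}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\SCu}{\mathrm{SCu}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Latd}{\mathrm{Lat}_{\mathrm{d}}}
\newcommand{\Latqp}{\mathrm{Lat}_{\mathrm{qp}}}
\newcommand{\Mi}{M_\infty}

\title[Ideals and quotients via round intervals]{Ideals and quotients of the Cuntz semigroup of a ring via round intervals}
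\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16D25, 06F05; Secondary 16D40, 46L05}

\begin{document}

\begin{abstract}
Antoine, Ara, Bosa, Perera, and Vilalta proved that the ideals of the Cuntz semigroup $\SR(R)$ of a ring, and of its ambient semigroup $\Lambda(R)$, correspond to the quasipure and the decomposable ideals of $R$, respectively, and that both semigroups are compatible with the corresponding quotients. We give a short, self-contained proof that treats the two semigroups at once. Each is described as the monoid of round intervals for a transitive relation on matrices. The lattice isomorphisms are then obtained by taking unions, and the statement on quotients reduces to one identity of $2\times 2$ block matrices. The same description yields the continuity theorems for dense and left normal rings.
\end{abstract}

\maketitle

\section{Introduction}

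Antoine, Ara, Bosa, Perera, and Vilalta attached in \cite{CuRing} two positively ordered monoids $\SR(R)\subseteq\Lambda(R)$ to every ring $R$, unital or not. Both consist of classes of sequences of matrices over $R$. The smaller one, the Cuntz semigroup of $R$, can also be obtained by comparing countably generated projective modules, much as Hilbert modules are compared in \cite{CEI}. For rings of stable rank one, the resulting equivalence of modules was recently shown to be isomorphism \cite{APQ}.

The Cuntz semigroup of a C*-algebra determines its closed ideals and the Cuntz semigroups of its quotients \cite{CRS}. The algebraic counterpart of this fact is the main theorem of \cite{Ideals}. It involves the lattice $\Latd(R)$ of \emph{decomposable} ideals and the lattice $\Latqp(R)$ of \emph{quasipure} ideals, whose definitions are recalled in Section~\ref{sec:prelim}. In a unital ring every ideal is decomposable, while the quasipure ones are the traces of projective right modules, studied in \cite{Whitehead,HP}. Our purpose is to give a simpler proof of that theorem.

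\begin{thmintro}[cf. \ref{thm:lattice}, \ref{thm:retract} and \ref{thm:quo}]\label{thmA}
The following hold for an arbitrary ring~$R$.
\begin{enumerate}[\rm (i)]
\item The maps $I\mapsto\Lambda_R(I)$ and $I\mapsto\SR(I)$ are lattice isomorphisms
\[
\Latd(R)\cong\Lat(\Lambda(R))\quad\text{and}\quad\Latqp(R)\cong\Lat(\SR(R)).
\]
\item These lattices are complete, and the inclusion $\Latqp(R)\subseteq\Latd(R)$ preserves all suprema. It has an order-preserving retraction $\psi$ that preserves all infima and satisfies $\psi(I)\subseteq I$.
\item The map $R\to R/I$ induces an isomorphism of ordered monoids $\Lambda(R)/\Lambda_R(I)\cong\Lambda(R/I)$ when $I$ is decomposable, and $\SR(R)/\SR(I)\cong\SR(R/I)$ when $I$ is quasipure.
\end{enumerate}
\end{thmintro}

In \cite[Theorem~A]{Ideals}, part (ii) is summarized by calling $\Latqp(R)$ a complete sublattice and a retract. We have stated the precise form, given in \cite[Theorem~4.12]{Ideals}, with arbitrary suprema and infima. The word `sublattice' cannot be taken to include closure under the infima of $\Latd(R)$, since that is false; see Example~\ref{exa:meet}.

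The original proof handles $\Lambda(R)$ and $\SR(R)$ separately. For each of them, an ideal of $R$ is recovered by computations with the entries of representing sequences. For $\SR(R)$, a sequence over $R/I$ is lifted all at once, by block matrices of growing size assembled from infinitely many auxiliary sequences.

The difficulty with $\SR(R)$ is that the equation $x_n=y_{n+1}x_{n+1}x_n$, which defines its sequences, is destroyed when a term is replaced by an equivalent matrix. We use instead a relation $\lhd$ that survives such replacements. It turns out that $\lhd$ plays for $\SR(R)$ and quasipure ideals exactly the role that the usual comparison $\precsim_1$ plays for $\Lambda(R)$ and decomposable ideals. So each part of the theorem has to be proved only once. Elements of either semigroup become sets of matrices, suprema become unions, and the union of an ideal of the semigroup is $\Mi(I)$ for the ideal $I$ that we seek. Sequences can also be lifted one term at a time, by means of the identity \eqref{eq:key}. The proof of Theorem~\ref{thmA} ends in Section~\ref{sec:quo} and uses no result from the literature.

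The other theorems announced in the introduction of \cite{Ideals} follow from the same description. Its Theorem~B is Corollary~\ref{cor:pairs} below. Its Theorems~C and~D are obtained in the last section, where the only outside input is the standard characterization of inductive limits in the category $\Cu$.

\begin{thmintro}[cf. \ref{thm:cont} and \ref{thm:scu}]\label{thmB}
On dense rings, $\Lambda$ is a continuous functor with values in $\Cu$. On left normal rings, so is $\SR$. On rings with both properties, $R\mapsto(\Lambda(R),\SR(R))$ is a continuous functor with values in $\SCu$.
\end{thmintro}

Several ingredients are borrowed. Round intervals are the countably generated round ideals of domain theory; for their use with Cuntz semigroups see \cite[Section~3.1]{APT} and \cite{Keimel}, and for ideals and quotients in such a setting see \cite{BPWZ}. For weakly $s$-unital rings, $\Lambda(R)$ is already described by intervals in \cite{CuRing}. The partial sums in Theorem~\ref{thm:lattice} and the recursion in Theorem~\ref{thm:quo} are those used for $\Lambda(R)$ in \cite{Ideals}, and the shift of right factors in Proposition~\ref{prp:picture} also occurs in the proof of \cite[Theorem~6.4]{Ideals}. That projective modules lift modulo a trace ideal is due to Herbera and P\v{r}\'{\i}hoda \cite[Theorem~3.1]{HP}, and \eqref{eq:key} is a one-step form of the error correction in \cite[Theorem~5.3]{Ideals}. What we add is the relation $\lhd$, the lifting lemma for it, and the resulting common proof.

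\section{Preliminaries}\label{sec:prelim}

This section fixes notation and collects the definitions, taken from \cite{CuRing,Ideals}, that occur in Theorem~\ref{thmA}. Ideals of rings are two-sided, and $R^+=\mathbb{Z}\oplus R$ is the unitization of $R$.

\begin{parag}[Comparison of matrices]
Let $\Mi(R)$ be the ring of $\mathbb{N}\times\mathbb{N}$ matrices over $R$ with finite support. We pad finite matrices with zeros. Thus any finitely many elements of $\Mi(R)$ can be viewed as square matrices of a common size and used as blocks, as in $x\oplus y=\left(\begin{smallmatrix}x&0\\0&y\end{smallmatrix}\right)$. For $x,y\in\Mi(R)$, write
\begin{align*}
x\precsim_1 y&\quad\text{if } x=ayb \text{ for some } a,b\in\Mi(R),\\
x\le y&\quad\text{if } x=ayb \text{ for some } a,b\in\Mi(R^+).
\end{align*}
The second relation is a preorder with least element $0$, and $xy\le x$, $xy\le y$. The operation $\oplus$ is monotone. Up to the equivalence defined by $\le$, it does not depend on the block sizes, and it is associative and commutative with neutral element $0$. Moreover,
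\begin{equation}\label{eq:sum}
x+y=\begin{pmatrix}1&1\end{pmatrix}(x\oplus y)\begin{pmatrix}1\\1\end{pmatrix}\le x\oplus y.
\end{equation}
The words \emph{hereditary}, \emph{directed} and \emph{cofinal}, applied to sets of matrices, refer to $\le$.
\end{parag}

\begin{parag}[The semigroups $\Lambda(R)$ and $\SR(R)$]
Let $T(R)$ consist of the $\precsim_1$-increasing sequences in $\Mi(R)$. Its subset $\preS(R)$ consists of the sequences $(x_n)$ such that, for each $n$,
\[
x_n=y_{n+1}x_{n+1}x_n\quad\text{for some } y_{n+1}\in\Mi(R).
\]
Put $(x_n)\precsim(x'_n)$ if each $x_n$ satisfies $x_n\precsim_1x'_m$ for some $m$. The antisymmetrizations of $T(R)$ and $\preS(R)$ are $\Lambda(R)$ and $\SR(R)$, with addition given by termwise $\oplus$.

For an ideal $I$ of $R$, let $\Lambda_R(I)\subseteq\Lambda(R)$ consist of the classes of sequences in $\Mi(I)$. All representatives of such a class lie in $\Mi(I)$. As in \cite{Ideals}, we identify $\SR(I)$ with $\SR(R)\cap\Lambda_R(I)$. To justify this, note that a sequence of $\preS(R)$ with entries in $I$ belongs to $\preS(I)$, because $y_{n+1}$ can be replaced by $y_{n+1}y_{n+2}x_{n+2}$. The two orders then agree, because $ax_nb=(ay_{n+1})x_{n+1}(x_nb)$ has outer factors in $\Mi(I)$ for all $a,b\in\Mi(R)$.
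\end{parag}

\begin{parag}[Ideals and quotients]
An ideal $I$ of $R$ is \emph{decomposable} if each $x\in\Mi(I)$ satisfies $x\precsim_1y$ in $\Mi(R)$ for some $y\in\Mi(I)$. It is \emph{quasipure} if $y$ can always be chosen so that $y=sy$ for some $s\in\Mi(I)$. These ideals, ordered by inclusion, form $\Latd(R)$ and $\Latqp(R)$.

Let $S$ be a positively ordered commutative monoid in which increasing sequences have suprema. An \emph{ideal} of $S$ is a downward hereditary submonoid closed under such suprema, and $\Lat(S)$ is the lattice of these ideals. For $J\in\Lat(S)$, the ordered monoid $S/J$ is the antisymmetrization of $S$ for the preorder `$\xi\le\eta+\zeta$ for some $\zeta\in J$'.
\end{parag}

\section{Round intervals}\label{sec:round}

In this section we describe $\Lambda(R)$ and $\SR(R)$ by one construction, applied to two relations; see Proposition~\ref{prp:picture}.

\begin{parag}[The relations $\lhd$ and $\prec$]
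For $x,y\in\Mi(R)$, write $x\lhd y$ if there are $u,s\in\Mi(R)$ with
\[
x\le u=su\quad\text{and}\quad s\le y.
\]
In words, a matrix below $y$ acts as a left unit on a matrix above $x$.

\emph{From now on, $\prec$ denotes either $\precsim_1$ or $\lhd$.} In both cases:
\begin{enumerate}[(R1)]
\item $x\prec y$ implies $x\precsim_1y$, and hence $x\le y$;
\item $x'\le x\prec y\le y'$ implies $x'\prec y'$;
\item $0\prec0$, and $x\oplus x'\prec y\oplus y'$ whenever $x\prec y$ and $x'\prec y'$.
\end{enumerate}
Indeed, (R2) holds for $\precsim_1$ because $R$ is an ideal of $R^+$, and for $\lhd$ because $\le$ is transitive. For (R3), take diagonal sums of the matrices involved. For (R1), note that $u=su$ gives $u=ssu\precsim_1s$, and apply (R2) for $\precsim_1$.

A set $A\subseteq\Mi(R)$ is \emph{round} (or $\prec$-round) if each $x\in A$ satisfies $x\prec y$ for some $y\in A$. An ideal $I$ of $R$ is \emph{round} if $\Mi(I)$ is.
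\end{parag}

\begin{lemma}\label{lma:round}
The $\precsim_1$-round ideals of $R$ are the decomposable ones, and the $\lhd$-round ideals are the quasipure ones.
\end{lemma}
\begin{proof}
The first claim is the definition. If $x\precsim_1y=sy$, then $x\lhd s$, so quasipure ideals are $\lhd$-round. Conversely, let $I$ be $\lhd$-round and $x\in\Mi(I)$. Choose $x\lhd x'\lhd x''$ in $\Mi(I)$, say with $x'\le u=su$ and $s\le x''$. Then $s,u\in\Mi(I)$, and $x\precsim_1u$ by (R1) and (R2).
\end{proof}

\begin{parag}[The monoid $\CR(R)$]
A $\prec$-increasing sequence $(x_n)$ generates the \emph{round interval}
\[
\langle x_n\rangle=\{x\in\Mi(R)\mid x\le x_n\text{ for some }n\},
\]
which is a hereditary, directed, round set. Let $\CR(R)=\CR_\prec(R)$ be the set of round intervals, ordered by inclusion, and put
\[
X+Y=\{z\mid z\le x\oplus y\text{ for some }x\in X,\ y\in Y\}.
\]
Since $\langle x_n\rangle+\langle y_n\rangle=\langle x_n\oplus y_n\rangle$, (R3) shows that $\CR(R)$ is a positively ordered monoid. A ring homomorphism $f\colon R\to R'$ preserves $\le$, $\prec$ and $\oplus$. It therefore induces an order-preserving monoid morphism $f_*\colon\CR(R)\to\CR(R')$, which sends $X=\langle x_n\rangle$ to the hereditary set $\langle f(x_n)\rangle$ generated by $f(X)$.
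\end{parag}

\begin{lemma}\label{lma:countable}
Let $A\subseteq\Mi(R)$ be nonempty, hereditary, directed and round. Then every countable subset of $A$ is contained in some $X\in\CR(R)$ with $X\subseteq A$. In particular, $A\in\CR(R)$ if $A$ has a countable cofinal subset, and the union of an increasing sequence in $\CR(R)$ is its supremum.
\end{lemma}
\begin{proof}
Given $z_1,z_2,\ldots\in A$, put $x_1=z_1$. As $A$ is directed and round, we can choose recursively $x_{n+1}\in A$ with $x_n\prec x_{n+1}$ and $z_{n+1}\prec x_{n+1}$. Take $X=\langle x_n\rangle$. If the $z_n$ are cofinal in $A$, then $X=A$. This applies to the union of an increasing sequence in $\CR(R)$.
\end{proof}

\begin{proposition}\label{prp:picture}
The map $[(x_n)]\mapsto\langle x_n\rangle$ is an isomorphism of ordered monoids from $\Lambda(R)$ onto $\CR_{\precsim_1}(R)$, and it carries $\SR(R)$ onto $\CR_\lhd(R)$.
\end{proposition}
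\begin{proof}
For sequences in $T(R)$, the relation $x_n\le x'_m$ implies $x_n\precsim_1x'_{m+1}$. Hence $(x_n)\precsim(x'_n)$ if and only if $\langle x_n\rangle\subseteq\langle x'_n\rangle$, and the first claim follows.

If $x_n=(y_{n+1}x_{n+1})x_n$, then $x_n\lhd x_{n+1}$. So $\SR(R)$ is carried into $\CR_\lhd(R)$. Conversely, suppose that $x_n\le u_n=s_nu_n$ and $s_n\le x_{n+1}$ for all $n$. Then $s_n=a_nu_{n+1}b_n$ with $a_n,b_n\in\Mi(R^+)$. The matrices $v_n=u_{n+1}b_n$ satisfy $s_n=a_nv_n$ and $v_n=s_{n+1}v_n$. Therefore
\[
v_n=s_{n+1}^2v_n=(s_{n+1}a_{n+1})v_{n+1}v_n
\quad\text{and}\quad
x_n\le s_n\le v_n\le s_{n+1}\le x_{n+2}.
\]
Thus $(v_n)\in\preS(R)$ and $\langle v_n\rangle=\langle x_n\rangle$.
\end{proof}

\section{Decomposable and quasipure ideals}\label{sec:ideals}

We now prove parts (i) and (ii) of Theorem~\ref{thmA}. For an ideal $I$ of $R$, set
\[
\CR_R(I)=\{X\in\CR(R)\mid X\subseteq\Mi(I)\}.
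\]
This is an ideal of $\CR(R)$, since suprema are unions. Under Proposition~\ref{prp:picture}, it is $\Lambda_R(I)$ when $\prec$ is $\precsim_1$, and $\SR(I)$ when $\prec$ is $\lhd$. In view of Lemma~\ref{lma:round}, the next result gives both isomorphisms in (i).

\begin{theorem}\label{thm:lattice}
The map $I\mapsto\CR_R(I)$ is an order isomorphism, and hence a lattice isomorphism, from the round ideals of $R$ onto $\Lat(\CR(R))$.
\end{theorem}
\begin{proof}
If $I$ is round, Lemma~\ref{lma:countable} shows that $\Mi(I)$ is the union of the members of $\CR_R(I)$. So the map is an order-embedding.

Let $J$ be an ideal of $\CR(R)$, and let $A$ be the union of its members. Then $A$ contains $0$ and is hereditary, round, and closed under $\oplus$. It is closed under addition by \eqref{eq:sum}, and, being hereditary, under multiplication by $\Mi(R^+)$ on either side. Multiplying by matrix units, we see that $A=\Mi(I)$, where $I$ is the ideal of $R$ formed by the entries of the elements of $A$. Thus $I$ is round and $J\subseteq\CR_R(I)$. Conversely, given $X=\langle x_n\rangle\in\CR_R(I)$, choose $Y_n\in J$ with $x_n\in Y_n$. Then
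\[
X\subseteq\sup_n\,(Y_1+\dots+Y_n)\in J,
\]
so $X\in J$.
\end{proof}

\begin{theorem}\label{thm:retract}
Both $\Latd(R)$ and $\Latqp(R)$ are complete lattices in which suprema are sums. Let $\psi(I)$ be the sum of the quasipure ideals contained in $I$. Then $\psi\colon\Latd(R)\to\Latqp(R)$ is an order-preserving retraction that preserves all infima and satisfies $\psi(I)\subseteq I$.
\end{theorem}
\begin{proof}
Any sum of round ideals is round, since $x_i\prec y_i$ for $i=1,\dots,k$ implies $x_1+\dots+x_k\prec y_1\oplus\dots\oplus y_k$ by \eqref{eq:sum}, (R2) and (R3). This gives the first claim, and shows that $\psi(I)$ is the largest quasipure ideal contained in $I$. Hence $\psi$ is an order-preserving retraction. Finally, for a quasipure ideal $K$ and decomposable ideals $I_\alpha$, both $K\subseteq\psi(\inf_\alpha I_\alpha)$ and $K\subseteq\inf_\alpha\psi(I_\alpha)$ say that $K$ is contained in every $I_\alpha$.
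\end{proof}

\begin{example}\label{exa:meet}
The subset $\Latqp(R)$ need not be closed under the finite infima of $\Latd(R)$.
\end{example}
\begin{proof}
Let $R$ be the ring of upper triangular $2\times2$ matrices over a field $F$. It is unital, so infima in $\Latd(R)$ are intersections. An ideal generated by an idempotent $e$ is quasipure, since by \eqref{eq:sum} each matrix over it lies below some $p=e\oplus\dots\oplus e$, and $p\lhd p$. However, $Re_{11}R\cap Re_{22}R=Fe_{12}$ is nonzero and has square zero, so it is not quasipure.
\end{proof}

In \cite{Ideals}, an ideal of the pair $(\Lambda(R),\SR(R))$ is by definition a pair $(J,J\cap\SR(R))$ with $J\in\Lat(\Lambda(R))$, and these pairs are ordered by inclusion.

\begin{corollary}\label{cor:pairs}
The map $I\mapsto(\Lambda_R(I),\SR(I))$ is a lattice isomorphism from $\Latd(R)$ onto the ideals of $(\Lambda(R),\SR(R))$. A decomposable ideal $I$ is quasipure exactly when $\SR(I)$ is cofinal in $\Lambda_R(I)$.
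\end{corollary}
\begin{proof}
The first claim restates Theorem~\ref{thm:lattice} for $\precsim_1$. If $I$ is quasipure, Lemma~\ref{lma:countable} for $\lhd$ places each member of $\Lambda_R(I)$ inside a member of $\SR(I)$. Conversely, if $\SR(I)$ is cofinal, then $\Mi(I)$ is the union of the members of $\SR(I)$, and so it is $\lhd$-round.
\end{proof}

\section{Quotients by round ideals}\label{sec:quo}

In this section we prove part (iii) of Theorem~\ref{thmA}, by lifting a single relation $\prec$ at a time. Throughout, $I$ is a round ideal of $R$. We write $\pi$ for the quotient map $R\to R/I$ and for its extensions to unitizations and matrices.

\begin{lemma}\label{lma:lift}
If $x,y\in\Mi(R)$ satisfy $\pi(x)\prec\pi(y)$, then $x\prec y\oplus z$ for some $z\in\Mi(I)$.
\end{lemma}
\begin{proof}
It suffices to find $u\in\Mi(R)$ and $t\in\Mi(I)$ with
\[
\pi(x)\le\pi(u)\quad\text{and}\quad u\prec y\oplus t.
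\]
Indeed, we then have $x=aub+i$ with $a,b\in\Mi(R^+)$ and $i\in\Mi(I)$. Choosing $t'\in\Mi(I)$ with $i\prec t'$, we get $x\le u\oplus i\prec y\oplus t\oplus t'$.

If $\prec$ is $\precsim_1$, write $\pi(x)=\pi(cyd)$ with $c,d\in\Mi(R)$, and take $u=cyd$ and $t=0$.

If $\prec$ is $\lhd$, there are $u,s\in\Mi(R)$ with $\pi(x)\le\pi(u)=\pi(su)$ and $\pi(s)\le\pi(y)$. Lifting the two outer factors in the last relation, we may choose $s\le y$. Since $I$ is quasipure and $u-su\in\Mi(I)$, we can write $u-su=cw_0d$, where $c,d\in\Mi(R)$ and $w_0=tw_0$ with $t,w_0\in\Mi(I)$. For $w=w_0d$ we have $u=su+cw$ and $w=tw$, so that
\begin{equation}\label{eq:key}
\begin{pmatrix}u\\ w\end{pmatrix}
=\begin{pmatrix}1&c\\0&1\end{pmatrix}
\begin{pmatrix}s&0\\0&t\end{pmatrix}
\begin{pmatrix}u\\ w\end{pmatrix}.
\end{equation}
The column lies above $u$, and the product of the two square matrices is an element of $\Mi(R)$ below $y\oplus t$. Hence $u\lhd y\oplus t$.
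\end{proof}

\begin{theorem}\label{thm:quo}
The map $\pi_*$ induces an isomorphism of ordered monoids $\CR(R)/\CR_R(I)\cong\CR(R/I)$.
\end{theorem}
\begin{proof}
To see that $\pi_*$ is surjective, let $x_n\in\Mi(R)$ satisfy $\pi(x_n)\prec\pi(x_{n+1})$ for all $n$. Put $z_1=0$. Given $z_n\in\Mi(I)$, we have $\pi(x_n\oplus z_n)\prec\pi(x_{n+1})$, so Lemma~\ref{lma:lift} provides $z_{n+1}\in\Mi(I)$ with
\[
x_n\oplus z_n\prec x_{n+1}\oplus z_{n+1}.
\]
Then $\pi_*\langle x_n\oplus z_n\rangle=\langle\pi(x_n)\rangle$.

It remains to show that $\pi_*X\subseteq\pi_*Y$ if and only if $X\subseteq Y+Z$ for some $Z\in\CR_R(I)$. The condition is sufficient because $\pi_*Z=0$. Suppose that $\pi_*X\subseteq\pi_*Y$, with $X=\langle x_n\rangle$. As $Y$ is round, there are $y_n\in Y$ with $\pi(x_n)\prec\pi(y_n)$. Lemma~\ref{lma:lift} gives $z_n\in\Mi(I)$ with $x_n\prec y_n\oplus z_n$. By Lemma~\ref{lma:countable}, some $Z\in\CR_R(I)$ contains all the $z_n$, and then $X\subseteq Y+Z$.
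\end{proof}

Taking $\prec$ to be $\precsim_1$ and then $\lhd$, we obtain the two isomorphisms in (iii). This completes the proof of Theorem~\ref{thmA}.

\section{Inductive limits and continuity}\label{sec:cont}

This last section applies round intervals to Theorem~\ref{thmB}. Here too, one argument covers both semigroups.

\begin{parag}[The categories $\Cu$ and $\SCu$]
Write $\xi\ll\eta$ if every increasing sequence whose supremum lies above $\eta$ has a term above $\xi$. A \emph{$\Cu$-semigroup} \cite{CEI} is a positively ordered monoid in which increasing sequences have suprema, each element is the supremum of a $\ll$-increasing sequence, and addition is compatible with $\ll$ and with these suprema. A \emph{$\Cu$-morphism} is a monoid morphism preserving order, $\ll$ and these suprema.

We use \cite[Lemma~3.8]{TV}: a $\Cu$-semigroup $S$, with compatible $\Cu$-morphisms $f_\lambda\colon S_\lambda\to S$, is the limit of an inductive system $(S_\lambda,f_{\mu,\lambda})$ in $\Cu$ if and only if the following hold.
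\begin{enumerate}[(L1)]
\item If $\xi'\ll\xi$ in $S_\lambda$, $\eta\in S_\mu$, and $f_\lambda(\xi)\le f_\mu(\eta)$, then $f_{\nu,\lambda}(\xi')\ll f_{\nu,\mu}(\eta)$ for some $\nu\ge\lambda,\mu$.
\item If $\xi'\ll\xi$ in $S$, then $\xi'\ll f_\lambda(\eta)\ll\xi$ for some $\lambda$ and some $\eta\in S_\lambda$.
\end{enumerate}

A sequence $(\xi_n)$ is \emph{weakly increasing} if there is an increasing sequence $(\eta_m)$ such that all $\xi_n$ lie below $\sup_m\eta_m$ and each $\eta_m$ lies below almost all $\xi_n$. In that case $\sup_n\xi_n=\sup_m\eta_m$. The objects of $\SCu$ are the pairs $(S,W)$ in which $S$ is a $\Cu$-semigroup and $W$ is a submonoid closed under suprema of weakly increasing sequences. Its morphisms are the $\Cu$-morphisms that respect these submonoids.
\end{parag}

\begin{parag}[Dense and left normal rings]
Following \cite{Ideals}, call $R$ \emph{dense} if $x\precsim_1z$ in $\Mi(R)$ always implies $x\precsim_1y\precsim_1z$ for some $y$. Call $R$ \emph{left normal} if, whenever $a=ba$ and $b=cb$ in $\Mi(R)$, there are $d,e\in\Mi(R)$ with $a=da$, $d=ed$ and $e=ce$. To treat both notions together, we let \emph{$\prec$-dense} mean dense when $\prec$ is $\precsim_1$, and left normal when $\prec$ is $\lhd$. We also put $[0,z]=\{x\in\Mi(R)\mid x\le z\}$.
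\end{parag}

\begin{lemma}\label{lma:interp}
If $R$ is $\prec$-dense and $x\prec y\prec z$, then $x\in Z\subseteq[0,z]$ for some $Z\in\CR(R)$.
\end{lemma}
\begin{proof}
It suffices to find $d,e$ with $x\prec d\prec e\prec z$. Repeating this with $d\prec e\prec z$, and so on, then gives a $\prec$-increasing sequence that starts at $x$ and is bounded by $z$.

For $\precsim_1$ this is immediate from density. For $\lhd$, write
\[
x\le u=su,\qquad s\le y\le v=cv,\qquad c\le z,
\]
and $s=pvq$ with $p,q\in\Mi(R^+)$. Put $a=vqu$ and $b=vqp$. Then $ba=vqsu=a$ and $cb=b$, while $x\le u=pa\le a$. The matrices $d,e$ given by left normality satisfy $x\lhd d\lhd e\lhd z$.
\end{proof}

\begin{theorem}\label{thm:cont}
Let $R$ be the limit of a direct system $(R_\lambda,\phi_{\mu,\lambda})$ of $\prec$-dense rings. Then $R$ is $\prec$-dense, $\CR(R)$ and all $\CR(R_\lambda)$ are $\Cu$-semigroups, and $\CR(R)=\varinjlim\CR(R_\lambda)$ in $\Cu$.
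\end{theorem}
\begin{proof}
Let $\phi_\lambda\colon R_\lambda\to R$ be the limit maps. Finitely many matrix equations that hold over $R^+$ already hold over some $R_\lambda^+$. Hence $R$ is $\prec$-dense, and finitely many relations $\le$ or $\prec$ in $\Mi(R)$ can be lifted to some $\Mi(R_\lambda)$.

Since suprema in $\CR(R)$ are unions, they are compatible with addition, and $X'\ll X$ whenever $X'\subseteq[0,x]$ for some $x\in X$. Given $X=\langle x_n\rangle$, lift $x_{2n}\prec x_{2n+1}\prec x_{2n+2}$ to some $R_{\lambda_n}$ and apply Lemma~\ref{lma:interp} there. We obtain $X_n$ with $x_{2n}\in X_n\subseteq[0,x_{2n+2}]$ and
\begin{equation}\label{eq:approx}
X_n\in(\phi_{\lambda_n})_*\CR(R_{\lambda_n}),\qquad X_n\ll X_{n+1},\qquad X=\sup_nX_n.
\end{equation}
If $X'\ll X$, then $X'\subseteq X_n$ for some $n$. Therefore
\begin{equation}\label{eq:wb}
X'\ll X\iff X'\subseteq[0,x]\text{ for some }x\in X.
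\end{equation}
In particular $\ll$ is compatible with addition, so $\CR(R)$ is a $\Cu$-semigroup. Using constant systems, the same conclusions hold for each $R_\lambda$. The induced maps preserve increasing unions, and by \eqref{eq:wb} they preserve $\ll$, so they are $\Cu$-morphisms.

Condition (L2) follows from \eqref{eq:approx}. For (L1), suppose that $X'\subseteq[0,x]$ with $x\in X\in\CR(R_\lambda)$, and that $(\phi_\lambda)_*X\subseteq(\phi_\mu)_*Y$. Then $\phi_\lambda(x)\le\phi_\mu(y)$ for some $y\in Y$, whence $\phi_{\nu,\lambda}(x)\le\phi_{\nu,\mu}(y)$ for some $\nu\ge\lambda,\mu$. By \eqref{eq:wb}, $(\phi_{\nu,\lambda})_*X'\ll(\phi_{\nu,\mu})_*Y$.
\end{proof}

\begin{theorem}\label{thm:scu}
If $R=\varinjlim R_\lambda$ and all $R_\lambda$ are dense and left normal, then $(\Lambda(R),\SR(R))$ is the limit of the pairs $(\Lambda(R_\lambda),\SR(R_\lambda))$ in $\SCu$.
\end{theorem}
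\begin{proof}
The supremum of a weakly increasing sequence in $\Lambda(R)$ is its union. If all terms are $\lhd$-round, so is the union, which then lies in $\SR(R)$ by Lemma~\ref{lma:countable}. The same holds for each $R_\lambda$, so the pairs are objects of $\SCu$.

By Theorem~\ref{thm:cont} for $\precsim_1$, a compatible family of morphisms from the pairs $(\Lambda(R_\lambda),\SR(R_\lambda))$ to an object $(S,W)$ factors through a unique $\Cu$-morphism $g\colon\Lambda(R)\to S$. By \eqref{eq:approx} for $\lhd$, each element of $\SR(R)$ is the union of an increasing sequence of elements that come from the monoids $\SR(R_\lambda)$. Hence $g(\SR(R))\subseteq W$.
\end{proof}

\end{document}
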